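\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dconc}{d_{\mathrm{conc}}}
\newcommand{\dKF}{d_{\mathrm{KF}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lip}{\mathcal{L}\mathit{ip}}

\begin{document}

\title[Ellipsoids and Gaussian spaces]
{A short proof of the convergence\\ of ellipsoids to Gaussian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kazukawa and Shioya that
high-dimensional (solid) ellipsoids converge to a Gaussian space in
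Gromov's weak topology, including their criteria for concentration,
asymptotic concentration, and box convergence.
The main point is that an ellipsoid is box close to the product of a
finite-dimensional Gaussian space and a $1$-Lipschitz image of an
isotropic one.
\end{abstract}

\keywords{ellipsoid, Gaussian space, pyramid, observable distance,
box distance, nearest point projection}
\subjclass[2020]{53C23}

\maketitle

\section{Introduction} \label{sec:intro}

Gromov \cite[Chapter 3$\frac12_+$]{Gmv} turned the concentration of
measure phenomenon into a convergence theory for metric measure spaces
of unbounded dimension (see also \cite{Sy:mmg}).
The theory has three notions of convergence. From the strongest to the
weakest, they are convergence in the \emph{box distance} $\square$,
convergence in the \emph{observable distance} $\dconc$, which defines
the \emph{concentration topology}, and \emph{weak convergence}, whose
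limits are generalized spaces called \emph{pyramids}.
Kazukawa and Shioya \cite{KS} determined the behavior of ellipsoids
under each of the three. The purpose of this paper is to prove their
results by a shorter and more elementary argument.

We begin with the statements. Given positive numbers $a_{ij}$,
$i=1,\dots,n(j)$, $j=1,2,\dots$, with $n(j)\ge2$, let $E_j$ be either of
the two sets
\[
\Bigl\{x\in\R^{n(j)} \Bigm| \sum_{i} \frac{x_i^2}{a_{ij}^2}\le n(j)-1\Bigr\},
\quad
\Bigl\{x\in\R^{n(j)} \Bigm| \sum_{i} \frac{x_i^2}{a_{ij}^2}= n(j)-1\Bigr\}.
\]
It is the image of the ball or the sphere of radius $\sqrt{n(j)-1}$
under the linear map $\diag(a_{1j},\dots,a_{n(j)j})$.
As in \cite{KS}, we give $E_j$ the Euclidean distance and the
push-forward, by this map, of the uniform probability measure.
The hypotheses of \cite{KS} are the following.
\begin{enumerate}
\item[(A0)] $n(j)\to\infty$ and $\sup_{i,j}a_{ij}<+\infty$.
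\item[(A1)] $n(1)\le n(2)\le\cdots$.
\item[(A2)] $a_{1j}\ge a_{2j}\ge\dots\ge a_{n(j)j}$ for every $j$.
\item[(A3)] The limit $a_i:=\lim_{j\to\infty}a_{ij}$ exists for every $i$.
\end{enumerate}
The sequence $\{a_i\}$ is then nonincreasing, and we put
$a_\infty:=\lim_{i\to\infty}a_i$.
We write $\Gamma^k$, $1\le k\le\infty$, for the Gaussian space whose
$k$ coordinates have variances $a_1^2,a_2^2,\dots$.
In general $\Gamma^\infty$ is only a pyramid
(see Subsection \ref{ssec:Gaussian}).

\begin{thm}[{\cite[Theorem 1.1]{KS}}] \label{thm:ellipsoid}
Under {\rm(A0)--(A3)}, the following hold.
\begin{enumerate}
\item $E_j$ converges weakly to $\Gamma^\infty$ as $j\to\infty$.
\item $\{E_j\}$ converges in the concentration topology if and only if
$\sum_i a_i^2<+\infty$, and then the limit is $\Gamma^\infty$.
\item $\{E_j\}$ asymptotically concentrates, that is, it is
$\dconc$-Cauchy, if and only if $a_\infty=0$.
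\end{enumerate}
\end{thm}

Some special cases appear as an exercise in \cite[3$\frac12$.57]{Gmv}.
Round spheres were treated by Shioya \cite{Sy:mmg,Sy:mmlim}, who
projected the Gaussian measure radially onto the sphere.
Gaussian limits are also known for Stiefel manifolds \cite{ST} and, by
moment comparison and heat regularization, for the classical groups
\cite{CSUY}. Gigli, Suzuki, and Vincini \cite{GSV} study
$\Gamma^\infty$ itself as an extended metric measure space and find for
it the same two conditions as in (2) and (3).
We know of no earlier proof of Theorem \ref{thm:ellipsoid} besides the
original one.

The second result of \cite{KS} concerns the box distance.

\begin{thm}[{\cite[Theorem 1.2]{KS}}] \label{thm:box}
Under {\rm(A0)--(A3)}, the sequence $\{E_j\}$ box converges if and only if
\begin{equation} \label{eq:l2}
\sum_{i=1}^\infty a_i^2<+\infty
\quad\text{and}\quad
\lim_{j\to\infty}\sum_{i=1}^{n(j)}(a_{ij}-a_i)^2=0,
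\end{equation}
and then the limit is $\Gamma^\infty$.
\end{thm}

We now describe the proof and compare it with the original.
The difficulty in Theorem \ref{thm:ellipsoid} is to show that a limit of
$\{E_j\}$ is not larger than $\Gamma^\infty$.
For this, Kazukawa and Shioya transport an anisotropic Gaussian measure
radially onto the ellipsoid. Their map can have a large Lipschitz
constant. They therefore estimate its differential on a set of almost
full measure when all but finitely many axes are equal, and reach the
general case through a chain of comparisons
\cite[Lemmas 3.4--3.9]{KS}.

We give up exact transport in exchange for a map that is globally
$1$-Lipschitz. Fix $k$ and $b>a_k$. In the first $k$ coordinates we keep
the Gaussian space $\Gamma^k$ as it is. In the remaining ones we start
from the \emph{isotropic} Gaussian measure of variance $b^2$, apply the
nearest point projection onto a \emph{round} ball, and only afterwards
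shrink the axes to their correct lengths. Both steps are $1$-Lipschitz,
and the Pythagorean theorem shows that the resulting product space $Y_j$
satisfies $\square(E_j,Y_j)\to0$.
If $a_\infty>0$, then $Y_j$ lies between $\Gamma^k$ and
$(b/a_\infty)\Gamma^{n(j)}$ in the Lipschitz order, where $b/a_\infty$
may be taken close to $1$. If $a_\infty=0$, then $b$ may be taken small,
and $Y_j$ is $\dconc$-close to $\Gamma^k$.

This one construction gives every convergence assertion of
Theorem \ref{thm:ellipsoid}, for solid ellipsoids and their boundaries
at once. It needs no estimate of a differential, no reduction to special
axes, and neither spectral concentration nor the theory of concentrated
pyramids. Theorem \ref{thm:box} then follows by looking at the mean
square distance between two random points.

From \cite{KS} we retain the plan of proving two inclusions, the idea of
comparing the later axes with a constant, and the division into the
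cases $a_\infty>0$ and $a_\infty=0$.
No result of \cite{KS} is used, nor is the theorem for round spheres.

\section{Preliminaries}

This section collects the general facts on which the proofs rely.
Our reference for metric measure geometry is \cite{Sy:mmg}.

\subsection{mm-Space and Lipschitz order}

\begin{defn}[mm-Space, Lipschitz order]
An \emph{mm-space} $X$ is a complete separable metric space $(X,d_X)$
with a Borel probability measure $\mu_X$. We always replace $X$ by the
support of $\mu_X$, and write $\cX$ for the set of mm-spaces up to
measure-preserving isometry. We write $Y\prec X$ if some $1$-Lipschitz
map $X\to Y$ pushes $\mu_X$ forward to $\mu_Y$.
For $t>0$ we put $tX:=(X,t\,d_X,\mu_X)$.
\end{defn}

We regard each $\R^n$ as a coordinate subspace of the Hilbert space
$(l^2,\|\cdot\|)$. A random vector $\xi$ in $l^2$ defines an mm-space
$[\xi]$, whose distance is given by the norm and whose measure is the law
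of $\xi$. If $F$ is an $L$-Lipschitz map, $L>0$, then
$L^{-1}[F(\xi)]\prec[\xi]$.

\subsection{Box distance and observable distance}

For random variables or vectors $\xi,\eta$ on one probability space, the
\emph{Ky Fan distance} $\dKF(\xi,\eta)$ is the least $\varepsilon\ge0$
with $\mathbb{P}(\|\xi-\eta\|>\varepsilon)\le\varepsilon$.
It is translation invariant and metrizes convergence in probability.
Let $I:=[\,0,1\,)$ carry the Lebesgue measure. Every mm-space $X$ admits
a measure-preserving Borel map $I\to X$, called a \emph{parameter}.
Let $\Lip_1(X)$ be the set of $1$-Lipschitz functions $X\to\R$.

\begin{defn}[Box distance, observable distance]
Let $\varphi$ and $\psi$ range over the parameters of mm-spaces $X$ and $Y$.
Then $\square(X,Y)$ is the infimum of those $\varepsilon\ge0$ for which
some $\varphi,\psi$ satisfy
\[
|\,d_X(\varphi(s),\varphi(t))-d_Y(\psi(s),\psi(t))\,|\le\varepsilon
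\]
for all $s,t$ in a Borel set of measure at least $1-\varepsilon$.
The number $\dconc(X,Y)$ is the infimum over $\varphi,\psi$ of the
Hausdorff distance, with respect to $\dKF$, between
$\Lip_1(X)\circ\varphi$ and $\Lip_1(Y)\circ\psi$.
\end{defn}

Both are metrics on $\cX$, and $\dconc\le\square$
\cite[Chapters 4 and 5]{Sy:mmg}.
A parameter of the joint law of $(\xi,\eta)$ and the triangle inequality give
\begin{equation} \label{eq:KF}
\square([\xi],[\eta])\le2\,\dKF(\xi,\eta).
\end{equation}
Clearly $\square(tX,tY)\le\square(X,Y)$ for $0<t\le1$.
Restricting to a bounded set of almost full measure, we also see that
$\square(tX,X)\to0$ as $t\to1$.

\subsection{Pyramid}

\begin{defn}[Pyramid, weak convergence]
A \emph{pyramid} is a nonempty box closed subset of $\cX$ that is
downward closed and upward directed for $\prec$.
Pyramids $\cP_j$ \emph{converge weakly} to a pyramid $\cP$ if
\begin{enumerate}
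\item[(W1)] each $X\in\cP$ is the box limit of a sequence $X_j\in\cP_j$;
\item[(W2)] each subsequential box limit of a sequence $X_j\in\cP_j$
lies in $\cP$.
\end{enumerate}
\end{defn}

For an mm-space $X$, the set $\cP X:=\{\,Y\in\cX\mid Y\prec X\,\}$ is a
pyramid. Weak convergence of mm-spaces $X_j$ means that of $\cP X_j$.
By \cite[Chapter 6]{Sy:mmg} (see also \cite{Sy:mmlim}), weak convergence
is induced by a metric $\rho$ for which the set of pyramids is compact and
\begin{equation} \label{eq:rho}
\rho(\cP X,\cP Y)\le\dconc(X,Y)\le\square(X,Y).
\end{equation}

\subsection{Gaussian space} \label{ssec:Gaussian}

Fix independent standard normal random variables $g_1,g_2,\dots$, and set
\[
\zeta_k:=(a_1g_1,\dots,a_kg_k),\qquad \Gamma^k:=[\zeta_k].
\]
Coordinate projections give $\Gamma^1\prec\Gamma^2\prec\cdots$.
Let $\cP\Gamma^\infty$ be the box closure of $\bigcup_k\cP\Gamma^k$.
By (W1) and (W2), every subsequential weak limit of $\{\cP\Gamma^k\}$
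equals this set. Hence $\cP\Gamma^\infty$ is a pyramid and
$\cP\Gamma^k\to\cP\Gamma^\infty$ weakly.
This pyramid is the limit meant in Theorem \ref{thm:ellipsoid}(1).

If $\sum_ia_i^2<+\infty$, then $\zeta:=(a_ig_i)_{i\ge1}$ lies in $l^2$
almost surely, and we have the mm-space $\Gamma^\infty:=[\zeta]$.
In this case $\square(\Gamma^k,\Gamma^\infty)\to0$ by \eqref{eq:KF}, so
that the two meanings of $\cP\Gamma^\infty$ agree by \eqref{eq:rho}.

We use the Gaussian Poincar\'e inequality (see \cite[Theorem 3.20]{BLM})
in the following form: for any $L$-Lipschitz function $f:\R^m\to\R$,
\begin{equation} \label{eq:Poincare}
\Var f(g_1,\dots,g_m)\le L^2.
\end{equation}

\section{Weak convergence of ellipsoids} \label{sec:weak}

This section contains the proof of Theorem \ref{thm:ellipsoid}.
We assume (A0)--(A3) from now on.

We first realize all the $E_j$ on one probability space, using the
classical Gaussian representation of the uniform measure on a sphere
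(see, e.g., \cite{DF}). Suppressing the index $j$, we write
\[
n:=n(j),\quad r:=\sqrt{n-1},\quad A:=\diag(a_{1j},\dots,a_{nj}),\quad
G:=(g_1,\dots,g_n).
\]
Let $V$ be uniformly distributed on $(\,0,1\,)$ and independent of
$\{g_i\}$. Put $R:=rV^{1/n}$ if $E_j$ is solid, and $R:=r$ otherwise. Then
\[
U=(u_1,\dots,u_n):=\frac{R}{\|G\|}\,G
\]
is uniformly distributed on the ball or the sphere of radius $r$, so that
$E_j=[AU]$. We have $0\le r-R\le r\,|\log V|/n$. This and the law of
large numbers show that, almost surely as $j\to\infty$,
\begin{equation} \label{eq:LLN}
r-R\to0,\qquad \frac{\|G\|}{r}\to1,\qquad
u_i\to g_i\ \text{ for each $i$}.
\end{equation}

The next lemma is the heart of the proof.

\begin{lem} \label{lem:key}
Fix an integer $k\ge1$ and a real number $b>a_k$, and write
$x=(x',x'')\in\R^k\times\R^{n-k}$. For all large $j$ there are
$1$-Lipschitz maps $T_j:\R^{n-k}\to\R^{n-k}$ such that
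\[
\eta_j:=(\zeta_k,\,T_j(bG''))
\]
satisfies $\|AU-\eta_j\|\to0$ almost surely as $j\to\infty$.
\end{lem}

\begin{proof}
Choose $c$ with $a_k<c<b$. By (A2) and (A3), the operator norm of
$A'':=\diag(a_{k+1,j},\dots,a_{nj})$ is at most $c$ for all large $j$.
Let $\Phi$ be the nearest point projection of $\R^{n-k}$ onto the closed
ball of radius $r$ about the origin. Since the ball is convex, $\Phi$ is
$1$-Lipschitz, and hence so is
\[
T_j(y):=A''\,\Phi(y/c).
\]

We argue on the event where \eqref{eq:LLN} holds.
There $U'\to G'$ and $(AU)'\to\zeta_k$.
Since $\|G''\|/r\to1$ and $b>c$, the point $bG''/c$ eventually lies
outside the ball, and then $\Phi(bG''/c)=rG''/\|G''\|$.
The vector $U''$ lies on the same ray from the origin, and
$\|U'\|^2+\|U''\|^2=R^2\le r^2$. Therefore
\[
\|\Phi(bG''/c)-U''\|=r-\|U''\|
=(r-R)+\frac{\|U'\|^2}{R+\|U''\|}\longrightarrow0,
\]
because $U'$ stays bounded and $R\to\infty$.
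Applying $A''$, we obtain $\|T_j(bG'')-(AU)''\|\to0$.
\end{proof}

Part (3) below is an instance of the known fact that a concentrated
factor of a product is almost invisible to $\dconc$
(cf.~\cite[Proposition 7.32]{Sy:mmg}).

\begin{lem} \label{lem:Y}
In the setting of Lemma {\rm\ref{lem:key}}, the spaces $Y_j:=[\eta_j]$
have the following properties.
\begin{enumerate}
\item $\square(E_j,Y_j)\to0$ as $j\to\infty$.
\item $\Gamma^k\prec Y_j$. If $a_\infty>0$, then
$(a_\infty/b)\,Y_j\prec\Gamma^{n}$.
\item $\dconc(Y_j,\Gamma^k)\le b^{2/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from Lemma \ref{lem:key} and \eqref{eq:KF}.

We prove (2). The projection $\pi(x):=x'$ sends $\eta_j$ to $\zeta_k$.
If $a_\infty>0$, the map $\diag(1,\dots,1,b/a_{k+1},\dots,b/a_n)$ is
$(b/a_\infty)$-Lipschitz and sends $\zeta_n$ to $(\zeta_k,bG'')$, which
the $1$-Lipschitz map $\mathrm{id}\times T_j$ sends to $\eta_j$.

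We prove (3). If $\varphi$ is a parameter of $Y_j$, then
$\psi:=\pi\circ\varphi$ is a parameter of $\Gamma^k$, and
$\Lip_1(\Gamma^k)\circ\psi\subset\Lip_1(Y_j)\circ\varphi$.
Conversely, take $f\in\Lip_1(Y_j)$ and extend it to a $1$-Lipschitz
function on $\R^n$. The function $\bar f(x'):=\Ex f(x',T_j(bG''))$ is
$1$-Lipschitz on $\R^k$. For each $x'$ the function
$y\mapsto f(x',T_j(by))$ is $b$-Lipschitz, so \eqref{eq:Poincare} and the
independence of $\zeta_k$ and $G''$ give
\[
\Ex\,|f(\eta_j)-\bar f(\zeta_k)|^2\le b^2.
\]
By Chebyshev's inequality,
$\dKF(f\circ\varphi,\bar f\circ\psi)\le b^{2/3}$.
\end{proof}

The following two lemmas supply the `only if' parts of the theorem.

\begin{lem} \label{lem:l2}
If an mm-space $X$ satisfies $\Gamma^k\prec X$ for all $k<\infty$, then
$\sum_ia_i^2<+\infty$.
\end{lem}

\begin{proof}
The difference of two independent copies of $\zeta_k$ has the law of
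$\sqrt2\,\zeta_k$. Hence, for every $k$,
\[
0<\int_{X\times X}e^{-d_X^2/4}\,d(\mu_X\otimes\mu_X)
\le\Ex\,e^{-\|\zeta_k\|^2/2}=\prod_{i=1}^k(1+a_i^2)^{-1/2}.
\]
Thus $\sum_{i\le k}a_i^2\le\prod_{i\le k}(1+a_i^2)$ is bounded in $k$.
\end{proof}

In the next proof, the idea of testing with coordinate functions is that
of \cite[Proposition 7.37]{Sy:mmg}.

\begin{lem} \label{lem:Cauchy}
If $a_\infty>0$, then $\{E_j\}$ is not $\dconc$-Cauchy.
\end{lem}

\begin{proof}
Suppose that it is. Given $\varepsilon>0$, fix $J$ such that
$\dconc(E_j,E_J)<\varepsilon$ for all $j\ge J$.
As $E_J$ is compact, the Arzel\`a--Ascoli theorem provides
$h_1,\dots,h_m\in\Lip_1(E_J)$ such that every function in $\Lip_1(E_J)$
is, up to an additive constant, uniformly $\varepsilon$-close to some $h_l$.
By \eqref{eq:LLN} we can choose $j\ge J$ with $n(j)>m$ and
$\dKF(a_{ij}u_i,a_ig_i)<\varepsilon$ for $i=1,\dots,m+1$.

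Pull back functions to $I$ by parameters that witness
$\dconc(E_j,E_J)<\varepsilon$. Up to an additive constant, each of the
coordinate functions $x_1,\dots,x_{m+1}$ on $E_j$ is then within Ky Fan
distance $2\varepsilon$ of some $h_l$. Two of them, say $x_p$ and $x_q$,
share the same $l$, so $x_p-x_q$ is within Ky Fan distance $4\varepsilon$
of a constant. Its law is that of $a_{pj}u_p-a_{qj}u_q$, and therefore
$a_pg_p-a_qg_q$ is within Ky Fan distance $6\varepsilon$ of a constant.
This normal variable has density at most $1/a_\infty$, whence
$1-6\varepsilon\le12\varepsilon/a_\infty$.
For small $\varepsilon$ this is false.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ellipsoid}}]
Suppose first that $a_\infty>0$. By compactness, (1) follows once we show
that the weak limit $\cQ$ of any convergent subsequence of $\{\cP E_j\}$
is $\cP\Gamma^\infty$. Let $0<t<1$ and $b:=a_\infty/t$.
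For every large $k$ we have $a_k<b$, so Lemma \ref{lem:Y} and
\eqref{eq:rho} give spaces $Y_j$ with
\[
\Gamma^k\prec Y_j,\qquad tY_j\prec\Gamma^{n(j)},\qquad
\cP Y_j\to\cQ\ \text{ along the subsequence}.
\]
By (W2), $\Gamma^k\in\cQ$ for every large $k$, and so
$\cP\Gamma^\infty\subset\cQ$.
By (W1), any $X\in\cQ$ is a box limit of spaces $X_j\prec Y_j$.
Then $tX$ is the box limit of $tX_j\prec\Gamma^{n(j)}$, so that
$tX\in\cP\Gamma^\infty$. Letting $t\to1$ gives $X\in\cP\Gamma^\infty$.
Thus $\cQ=\cP\Gamma^\infty$.

Suppose next that $a_\infty=0$. Letting $b\to a_k$ in
Lemma \ref{lem:Y}(1) and (3), we have
\begin{equation} \label{eq:main}
\limsup_{j\to\infty}\dconc(E_j,\Gamma^k)\le a_k^{2/3},
\end{equation}
and the right-hand side tends to zero as $k\to\infty$.
By the triangle inequality, $\{E_j\}$ is $\dconc$-Cauchy.
Together with Lemma \ref{lem:Cauchy}, this proves (3).
Since $\cP\Gamma^k\to\cP\Gamma^\infty$, it also follows from
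\eqref{eq:main} and \eqref{eq:rho} that $\cP E_j\to\cP\Gamma^\infty$,
which completes the proof of (1).

It remains to prove (2). If $\sum_ia_i^2<+\infty$, then $a_\infty=0$ and
$\square(\Gamma^k,\Gamma^\infty)\to0$, so \eqref{eq:main} yields
$\dconc(E_j,\Gamma^\infty)\to0$.
Conversely, if $\dconc(E_j,X)\to0$ for an mm-space $X$, then
$\cP X=\cP\Gamma^\infty$ by (1) and \eqref{eq:rho}, and
Lemma \ref{lem:l2} gives $\sum_ia_i^2<+\infty$.
\end{proof}

\section{Box convergence of ellipsoids}

We turn to Theorem \ref{thm:box}, keeping the notation of
Section \ref{sec:weak}. Let $\tilde U=(\tilde u_1,\dots,\tilde u_n)$ be
an independent copy of $U$, and put
\[
s_j:=\sum_{i=1}^{n}a_{ij}^2,\qquad
D_j:=\|AU-A\tilde U\|^2=\sum_{i=1}^{n}a_{ij}^2(u_i-\tilde u_i)^2.
\]

\begin{lem} \label{lem:moment}
We have $\Ex[D_j/s_j]\to2$ as $j\to\infty$, and
$\Ex[(D_j/s_j)^2]\le48$ for all $j$.
\end{lem}

\begin{proof}
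The variable $D_j/s_j$ is a convex combination of the identically
distributed variables $(u_i-\tilde u_i)^2$. Its mean is thus
$2\,\Ex u_1^2=2\,\Ex R^2/n$, which tends to $2$ by \eqref{eq:LLN} and
bounded convergence. Its second moment is at most
$\Ex(u_1-\tilde u_1)^4\le16\,\Ex u_1^4$.
Since $\theta:=g_1/\|G\|$ is independent of $\|G\|$, and $u_1=R\theta$
with $R^2\le n$, we have
\[
3=\Ex g_1^4=\Ex\|G\|^4\;\Ex\theta^4\ge n^2\,\Ex\theta^4\ge\Ex u_1^4.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:box}}]
Assume \eqref{eq:l2}. Then
\[
\Ex\|AG-\zeta\|^2=\sum_{i\le n}(a_{ij}-a_i)^2+\sum_{i>n}a_i^2
\longrightarrow0.
\]
Since $R/\|G\|\to1$ almost surely, $AU=(R/\|G\|)\,AG$ converges to
$\zeta$ in probability. By \eqref{eq:KF},
$\square(E_j,\Gamma^\infty)\to0$.

Conversely, assume that $\{E_j\}$ box converges.
By \eqref{eq:rho} and Theorem \ref{thm:ellipsoid}(2), the sum
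$s:=\sum_ia_i^2$ is finite and the limit is $\Gamma^\infty$.
It is immediate from the definition of $\square$ that, under box
convergence, the distance between two independent random points converges
in law. Hence $D_j$ converges in law to $2\|\zeta\|^2$, whose mean is $2s$.

Suppose that $s_j\to s'\in(\,s,+\infty\,]$ along a subsequence.
Along it, $D_j/s_j$ converges in law to $2\|\zeta\|^2/s'$, read as zero
if $s'=+\infty$. By Lemma \ref{lem:moment} these variables are uniformly
integrable, so their means converge to $2s/s'<2$. The same lemma says
that the means converge to $2$, a contradiction.
Therefore $\limsup_js_j\le s$.

Finally, (A3) and the inequality $(a_{ij}-a_i)^2\le a_{ij}^2+a_i^2$ give,
for every $k$,
\[
\limsup_{j\to\infty}\sum_{i=1}^{n(j)}(a_{ij}-a_i)^2
\le\limsup_{j\to\infty}\Bigl(s_j-\sum_{i\le k}a_{ij}^2\Bigr)
+\sum_{i>k}a_i^2
\le2\sum_{i>k}a_i^2.
\]
Letting $k\to\infty$, we obtain \eqref{eq:l2}.
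\end{proof}

\end{document}
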